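\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\toP}{\stackrel{\mathbb{P}}{\longrightarrow}}

\begin{document}

\title[A coupon collector proof of a permuton limit]{A coupon collector proof of the permuton limit of $g$-random permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jasi\'nska and R\'ath \cite{JR} found the permuton limit of a card-picking model that contains the Mallows and $k$-card-minimum models. We give a short proof of their theorem. If the cards are picked by rejection sampling, then the distribution function of the permutation can be read off from chains with independent geometric waiting times, and the theorem follows from Chebyshev's inequality. We also shorten the proof of their logistic limit theorem for the band around the diagonal, and we obtain a rate of convergence that is uniform over all models in the family.
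\end{abstract}

\maketitle

\section{Introduction}

Take a deck of cards labelled by $[n]=\{1,\dots,n\}$, remove the cards one at a time, and record the order of removal. If the rank of the next card among the remaining ones has a truncated geometric distribution, the result is a Mallows permutation \cite{Mallows}. If the rank is the minimum of $k$ independent uniform ranks, the result is the $k$-card-minimum ($k$CM) model of Travers \cite{Travers}. Jasi\'nska and R\'ath \cite{JR} placed both models in a family indexed by a decreasing function $g$. They proved that these permutations converge to a deterministic permuton \cite{HKMRS} with distribution function
\[
x+y-u^{-1}\big(u(x)+u(y)\big), \qquad \text{where}\quad u(x)=\int_0^x \frac{\mathrm{d}z}{g(z)}.
\]
Their proof, the only one we know of for general $g$, compares a time-inhomogeneous Markov chain with the solution of a differential equation. It uses bounds on the discretization error, the Doob decomposition, a maximal inequality and a Gr\"onwall-type induction.

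Our proof of this result (Theorem \ref{thm_lln}) has no martingale and no comparison with a differential equation. We generate the permutation from i.i.d.\ proposals, some of which are rejected, and we measure time by the number of proposals. For each $j$ we count the cards that have been picked or have label at most $j$. On the new time scale all of these counters follow the \emph{same} time-homogeneous chain, which waits at $m$ for a geometric time with mean $1/g(m/n)$ and then moves to $m+1$. Hence a counter needs about $n(u(z)-u(y))$ proposals to climb from $ny$ to $nz$. While one counter climbs from $0$ to $nx$, another therefore climbs from $ny$ to about $n\,u^{-1}(u(x)+u(y))$, which gives the formula above.

The second theorem of \cite{JR} says that when the limiting permuton concentrates on the diagonal, its cross-section becomes logistic. We reprove this as well (Theorem \ref{thm_logistic}). Here we keep two ideas of \cite[Section 4]{JR}, namely that $g$ and $u$ are locally exponential and that $u$ can be inverted by monotonicity. The saving comes from conditioning on the first coordinate: the uniform estimates and the computation of the joint density are replaced by dominated convergence at a fixed point.

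For the Mallows model the permuton limit is due to Starr \cite{Starr}, and it can also be derived from an exact formula for the distribution of the height function, see \cite{BC}. We refer to \cite{BFW} for a survey of permuton limits. Our tools are classical: rejection sampling \cite{vN} and the splitting of the coupon collector's waiting time into geometric variables \cite[Chapter IX]{Feller}. Changing the clock in order to remove a normalizing denominator is familiar from urn models \cite{AK}, and independent exponential clocks are used in \cite{BCD} to find the permuton limit of the Luce model. Our contribution is the observation that these tools apply exactly to the model of \cite{JR} (Lemma \ref{lem_key}). No result of \cite{JR} is used in the proofs.

\section{Statements of main results}

The definitions and the two theorems of this section are from \cite[Section 2]{JR}. Call $g\in C^1[0,1]$ \emph{admissible} if it is strictly decreasing, $g(0)=1$ and $g(1)=0$.

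\begin{definition}[$g$-random permutation]\label{def_model}
Let $g$ be admissible, and let $C_1,\dots,C_n$ be independent, where $C_i$ takes values in $[n-i+1]$ and
\begin{equation}\label{eq_C}
\PP(C_i>l)=\frac{g\big(\frac{i-1+l}{n}\big)}{g\big(\frac{i-1}{n}\big)},\qquad l=0,1,\dots,n-i+1.
\end{equation}
For $i=1,\dots,n$ in turn, let $\sigma_n(i)$ be the $C_i$-th lowest card of $[n]\setminus\{\sigma_n(1),\dots,\sigma_n(i-1)\}$. The law of the permutation $\sigma_n$ is denoted by $\mathrm{PERM}(g,n)$.
\end{definition}

The choice $g(x)=(1-x)^k$ gives the $k$CM model, and $g(x)=(e^{\beta(1-x)}-1)/(e^\beta-1)$ with $\beta\neq0$ gives the Mallows model with parameter $q=e^{-\beta/n}$.

\begin{definition}[Permutons]
The law $\mu$ of a pair $(X,Y)$ is a \emph{permuton} if $X$ and $Y$ are both uniform on $[0,1]$. We write $F_\mu$ for its c.d.f.\ and put
\[
V_\mu(x,y)=\PP(X\leqslant x\text{ or }Y\leqslant y)=x+y-F_\mu(x,y).
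\]
The permuton of a permutation $\sigma$ of $[n]$ spreads mass $1/n$ uniformly over each square $(\frac{i-1}{n},\frac in]\times(\frac{\sigma(i)-1}{n},\frac{\sigma(i)}{n}]$. We denote the corresponding functions by $F_\sigma$ and $V_\sigma$.
\end{definition}

Since the marginals are uniform, $V_\mu$ is $1$-Lipschitz in each variable. With $[0]=\emptyset$, we have $nF_\sigma(\frac in,\frac jn)=|\sigma([i])\cap[j]|$, and therefore
\begin{equation}\label{eq_union}
n\,V_\sigma\Big(\frac in,\frac jn\Big)=\big|\sigma([i])\cup[j]\big|,\qquad i,j\in\{0,1,\dots,n\}.
\end{equation}

\begin{definition}[The limiting permuton]\label{def_limit}
For admissible $g$ let $u(x)=\int_0^x \mathrm{d}z/g(z)$. Since $g(z)\leqslant\|g'\|_\infty(1-z)$, this is an increasing bijection from $[0,1)$ onto $[0,\infty)$. Let
\begin{equation}\label{eq_Vg}
V_g(x,y)=u^{-1}\big(u(x)+u(y)\big),\qquad x,y\in[0,1),
\end{equation}
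and extend $V_g$ continuously by $V_g(1,y)=V_g(x,1)=1$. We denote by $\mu_g$ the permuton with c.d.f.\ $F_g(x,y)=x+y-V_g(x,y)$.
\end{definition}

To see that $\mu_g$ exists, let $X$ be uniform on $[0,1)$ and let $Y$ satisfy
\begin{equation}\label{eq_cond}
\PP(Y>y\mid X=x)=\frac{g(V_g(x,y))}{g(x)},\qquad y\in[0,1].
\end{equation}
This defines an atomless conditional law, because the right-hand side decreases continuously from $1$ to $0$ as a function of $y$. The right-hand side also equals $\partial_xV_g(x,y)$, so $\PP(X\leqslant x,\,Y>y)=V_g(x,y)-y$. Hence $(X,Y)$ has c.d.f.\ $F_g$, and $Y$ is uniform since $F_g(1,y)=y$.

\begin{theorem}[Law of large numbers, {\cite[Theorem 2.8]{JR}}]\label{thm_lln}
If $g$ is admissible and $\sigma_n\sim\mathrm{PERM}(g,n)$, then for all $x,y\in[0,1]$
\[
F_{\sigma_n}(x,y)\toP F_g(x,y),\qquad n\to\infty.
\]
\end{theorem}

The second theorem concerns a family of increasingly steep functions.

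\begin{assumption}[Scaling]\label{ass}
Let $g_\alpha$, $\alpha\geqslant1$, be admissible, and let $\gamma(\alpha)>0$ tend to infinity as $\alpha\to\infty$. We assume that
\[
\psi_\alpha:=-\frac{g_\alpha'}{\gamma(\alpha)\,g_\alpha}
\]
converges, uniformly on compact subintervals of $[0,1)$, to a function $\psi:[0,1)\to(0,\infty)$.
\end{assumption}

Each $\psi_\alpha$ is continuous, hence so is $\psi$. The equicontinuity condition that is also listed in \cite[Assumption 2.12]{JR} will not be needed. With $\gamma(\alpha)=\alpha$, the Mallows model ($\beta=\alpha$) has $\psi\equiv1$ and the $k$CM model ($k=\alpha$) has $\psi(x)=1/(1-x)$.

\begin{theorem}[Logistic limit, {\cite[Theorem 2.14]{JR}}]\label{thm_logistic}
Under Assumption \ref{ass}, let $(X_\alpha,Y_\alpha)\sim\mu_{g_\alpha}$ and put
\[
\mathcal U_\alpha=\frac{X_\alpha+Y_\alpha}{2},\qquad \mathcal V_\alpha=\gamma(\alpha)\,\frac{X_\alpha-Y_\alpha}{2}.
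\]
Then $(\mathcal U_\alpha,\mathcal V_\alpha)\Longrightarrow(U,L/\psi(U))$ as $\alpha\to\infty$, where $U$ and $L$ are independent, $U$ is uniform on $[0,1]$ and $\PP(L\leqslant v)=1/(1+e^{-2v})$ for $v\in\mathbb R$.
\end{theorem}

The proof in \cite{JR} also shows that the error in Theorem \ref{thm_lln} is at most of order $n^{-1/2}$, with a constant that depends on $g$ and blows up as $x\to1$, see \cite[Proposition 3.6]{JR}. Our construction gives this rate with an absolute constant.

\begin{proposition}[Uniform rate]\label{prop_rate}
If $g$ is admissible, $n\geqslant1$ and $\sigma_n\sim\mathrm{PERM}(g,n)$, then
\[
\EE\Big[\big(F_{\sigma_n}(x,y)-F_g(x,y)\big)^2\Big]\leqslant\frac{64}{n},\qquad x,y\in[0,1].
\]
\end{proposition}

In particular, the parameters $k$ and $q$ may depend on $n$ in an arbitrary way. The proofs of the two theorems do not use this proposition.

\section{Law of large numbers in permuton space}\label{sec_lln}

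This section contains the proof of Theorem \ref{thm_lln}. By \eqref{eq_C}, the laws of the variables $i-1+C_i$ all arise from one distribution, by conditioning it to exceed $i-1$. This suggests the following construction.

\begin{definition}[Proposals and counters]\label{def_proposals}
Let $J_1,J_2,\dots$ be i.i.d.\ with values in $[n]$ and $\PP(J_r>m)=g(m/n)$ for $m=0,\dots,n$. Start with the full deck. Suppose that $i$ cards have been picked before round $r$. If $J_r>i$, pick the $(J_r-i)$-th lowest remaining card in round $r$; otherwise do nothing. Let $\sigma_n$ list the cards in the order in which they are picked, let $A_r$ be the set of cards picked in the first $r$ rounds, and let
\[
N^j_r=\big|A_r\cup[j]\big|,\qquad j=0,\dots,n,\quad r\geqslant0.
\]
\end{definition}

\begin{lemma}[All counters follow the same rule]\label{lem_key}
We have $\sigma_n\sim\mathrm{PERM}(g,n)$, and for every $j$
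\begin{equation}\label{eq_rec}
N^j_0=j,\qquad N^j_r=N^j_{r-1}+\mathbf 1\big[J_r>N^j_{r-1}\big],\quad r\geqslant 1.
\end{equation}
\end{lemma}

\begin{proof}
Let $i\in[n]$. The proposals made after the $(i-1)$-th pick are i.i.d.\ and independent of the past. Since $g(\frac{i-1}{n})>0$, almost surely one of them exceeds $i-1$, and the first one to do so has the law of $J_1$ conditioned on $J_1>i-1$. So the rank of the $i$-th picked card among the remaining cards is independent of the earlier ranks and has law \eqref{eq_C}. This proves the first claim.

Suppose that before round $r$ exactly $i$ cards have been picked and $l$ cards of $[j]$ remain, so that $N^j_{r-1}=i+l$. These $l$ cards are the lowest remaining ones. The counter grows, by one, exactly when a card outside $[j]$ is picked, that is, when $J_r-i>l$.
\end{proof}

For $g(x)=1-x$, the chain \eqref{eq_rec} is the number of distinct coupons held by a coupon collector. The usual analysis of that chain works for every $g$.

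\begin{lemma}[Position of a counter]\label{lem_coupon}
For all $x,y\in[0,1)$ we have
\[
\frac1n\,N^{\lfloor ny\rfloor}_{\lfloor nu(x)\rfloor}\toP V_g(x,y),\qquad n\to\infty.
\]
\end{lemma}

\begin{proof}
Let $z\in[y,1)$, and let $T_n$ be the number of rounds that $N^{\lfloor ny\rfloor}$ needs to reach $\lfloor nz\rfloor$. By \eqref{eq_rec}, $T_n$ is a sum of independent geometric variables with success probabilities $g(m/n)\geqslant g(z)>0$, where $\lfloor ny\rfloor\leqslant m<\lfloor nz\rfloor$. Thus
\[
\EE\Big(\frac{T_n}{n}\Big)=\frac1n\sum_{m=\lfloor ny\rfloor}^{\lfloor nz\rfloor-1}\frac1{g(m/n)}\longrightarrow u(z)-u(y),
\qquad
\mathrm{Var}\Big(\frac{T_n}{n}\Big)\leqslant\frac1{n\,g(z)^2}\longrightarrow0.
\]
By Chebyshev's inequality and \eqref{eq_Vg},
\[
\PP\Big(N^{\lfloor ny\rfloor}_{\lfloor nu(x)\rfloor}\geqslant\lfloor nz\rfloor\Big)=\PP\Big(\frac{T_n}{n}\leqslant u(x)\Big)\longrightarrow
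\begin{cases}1&\text{if } z<V_g(x,y),\\ 0&\text{if } z>V_g(x,y).\end{cases}
\]
For $z<y$ the probability on the left equals $1$. Since $V_g(x,y)<1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_lln}]
All permutons have the same c.d.f.\ when $x=1$ or $y=1$, so let $x,y<1$. Take $\sigma_n$ from Definition \ref{def_proposals}, and put $r=\lfloor nu(x)\rfloor$ and $j=\lfloor ny\rfloor$. Since $A_r=\sigma_n([N^0_r])$, formula \eqref{eq_union} gives $V_{\sigma_n}(N^0_r/n,\,j/n)=N^j_r/n$. As $V_{\sigma_n}$ is $1$-Lipschitz in each variable and $F_{\sigma_n}-F_g=V_g-V_{\sigma_n}$, we get
\begin{equation}\label{eq_final}
\big|F_{\sigma_n}(x,y)-F_g(x,y)\big|\leqslant\Big|\frac{N^0_r}{n}-x\Big|+\Big|\frac{N^j_r}{n}-V_g(x,y)\Big|+\frac1n.
\end{equation}
Since $x=V_g(x,0)$, the right-hand side tends to zero in probability by Lemma \ref{lem_coupon}.
\end{proof}

\section{Band structure of the limiting permuton}

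We now prove Theorem \ref{thm_logistic} by passing to the limit in \eqref{eq_cond}. Assumption \ref{ass} is in force. We write $\gamma=\gamma(\alpha)$, and $u_\alpha$ denotes the function $u$ associated with $g_\alpha$.

\begin{lemma}[Vertical cross-sections]\label{lem_section}
For all $x\in(0,1)$ and $t\in\mathbb R$, the conditional law \eqref{eq_cond} satisfies
\[
\lim_{\alpha\to\infty}\PP\Big(Y_\alpha>x+\frac t\gamma\ \Big|\ X_\alpha=x\Big)=\frac1{1+e^{\psi(x)t}}.
\]
\end{lemma}

\begin{proof}
Put $c=\psi(x)$. For $-\gamma x\leqslant s<\gamma(1-x)$ define
\begin{align*}
h_\alpha(s)&:=\frac{g_\alpha(x)}{g_\alpha(x+s/\gamma)}=\exp\Big(\int_0^s\psi_\alpha(x+z/\gamma)\dd z\Big),\\
H_\alpha(s)&:=\gamma\,g_\alpha(x)\,u_\alpha(x+s/\gamma)=\int_{-\gamma x}^s h_\alpha(z)\dd z.
\end{align*}
By Assumption \ref{ass} and the continuity of $\psi$, we have $h_\alpha(s)\to e^{cs}$ uniformly on bounded sets. For large $\alpha$ we also have $\psi_\alpha\geqslant b:=\frac12\min_{[0,x]}\psi>0$ on $[0,x]$, so $h_\alpha(s)\leqslant e^{bs}$ for $-\gamma x\leqslant s\leqslant0$. Dominated convergence gives $H_\alpha(s)\to e^{cs}/c$ for every $s\in\mathbb R$.

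For large $\alpha$ define $\tau_\alpha$ by $V_{g_\alpha}(x,x+t/\gamma)=x+\tau_\alpha/\gamma$, and define $\tau$ by $e^{c\tau}=1+e^{ct}$. By \eqref{eq_Vg},
\[
H_\alpha(\tau_\alpha)=H_\alpha(0)+H_\alpha(t)\longrightarrow e^{c\tau}/c.
\]
Hence for every $\delta>0$ we eventually have $H_\alpha(\tau-\delta)<H_\alpha(\tau_\alpha)<H_\alpha(\tau+\delta)$. Since $H_\alpha$ is increasing, $\tau_\alpha\to\tau$. By \eqref{eq_cond}, the probability in the lemma equals $1/h_\alpha(\tau_\alpha)$, which tends to $e^{-c\tau}=1/(1+e^{ct})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_logistic}]
Let $s\in[0,1]$ and $v\in\mathbb R$. The inequality $\mathcal V_\alpha\leqslant v$ means $Y_\alpha\geqslant X_\alpha-2v/\gamma$, and the law \eqref{eq_cond} has no atoms. Lemma \ref{lem_section} with $t=-2v$ and bounded convergence give
\[
\PP(X_\alpha\leqslant s,\ \mathcal V_\alpha\leqslant v)\longrightarrow\int_0^s\frac{\mathrm{d}x}{1+e^{-2\psi(x)v}}=\PP\Big(U\leqslant s,\ \frac{L}{\psi(U)}\leqslant v\Big).
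\]
Thus $(X_\alpha,\mathcal V_\alpha)\Longrightarrow(U,L/\psi(U))$. In particular $X_\alpha-\mathcal U_\alpha=\mathcal V_\alpha/\gamma\toP0$, so by Slutsky's lemma we may replace $X_\alpha$ by $\mathcal U_\alpha$.
\end{proof}

\section{Rate of convergence}

It remains to prove Proposition \ref{prop_rate}. The chain \eqref{eq_rec} slows down as it climbs, so its deviations are not amplified. We exploit this with a second moment recursion of the kind used in stochastic approximation \cite{RM}.

\begin{proof}[Proof of Proposition \ref{prop_rate}]
As before, we may assume $x,y<1$. Let
\[
N_r=N_r^{\lfloor ny\rfloor},\qquad v_r=n\,u^{-1}\big(u(y)+r/n\big),\qquad \Delta_r=N_r-v_r.
\]
Since $(u^{-1})'=g\circ u^{-1}$ takes values in $(0,1]$, the mean value theorem gives $a_r:=v_{r+1}-v_r=g(\theta_r/n)$ for some $\theta_r$ with $v_r\leqslant\theta_r\leqslant v_{r+1}\leqslant v_r+1$. Given $J_1,\dots,J_r$, the increment $N_{r+1}-N_r$ is Bernoulli with mean $p_r:=g(N_r/n)$. As $g$ is decreasing, $(N_r-\theta_r)(p_r-a_r)\leqslant0$, and so $\Delta_r(p_r-a_r)\leqslant(\theta_r-v_r)(p_r-a_r)\leqslant p_r$. Therefore
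\[
\EE\big(\Delta_{r+1}^2-\Delta_r^2\mid J_1,\dots,J_r\big)=2\Delta_r(p_r-a_r)+p_r-2p_ra_r+a_r^2\leqslant3p_r+a_r.
\]
The sums $\sum_r\EE p_r$ and $\sum_r a_r$ telescope, and each is at most $n$ because $N_r$ and $v_r$ stay in $[0,n]$. Hence $\EE\Delta_r^2\leqslant\Delta_0^2+4n\leqslant5n$ for all $r$.

For $r=\lfloor nu(x)\rfloor$ we have $|v_r/n-V_g(x,y)|\leqslant1/n$, so the $L^2$ norm of $N_r/n-V_g(x,y)$ is at most $\sqrt{5/n}+1/n$. The same holds with $0$ in place of $y$. By \eqref{eq_final}, the $L^2$ norm of $F_{\sigma_n}(x,y)-F_g(x,y)$ is at most $2\sqrt{5/n}+3/n\leqslant8/\sqrt n$.
\end{proof}

\end{document}
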